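\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}

\title[Homogeneous Wick ideals]{A recursion for the homogeneous Wick ideals of braided commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Wick algebras whose operator of coefficients $T$ satisfies the braid relation. For $\|T\|\le 1$ we prove the recursion for the largest homogeneous Wick ideals conjectured by Ostrovskyi, Proskurin, Savchuk and Turowska. For arbitrary braided $T$ the recursion holds if and only if the null space of the Fock form is a quadratic ideal, and the bound $\|T\|\le 1$ is sharp. We deduce that for $\|T\|\le 1$ the class of $*$-representations annihilating the largest homogeneous Wick ideal of degree $n$ depends only on the parity of $n$.
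\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many deformations of the canonical commutation and anticommutation relations share one feature: the annihilation operators in any monomial can be moved to the right of the creation operators. A common framework for such relations is due to P. E. T. J{\o}rgensen, L. M. Schmitt and R. F. Werner, see \cite{JSW}. The Wick algebra $W(T)$ is the unital $*$-algebra with generators $a_1,\ldots,a_d$ and relations
\[ a_i^*a_j=\delta_{ij}1+\sum_{k,l=1}^d T_{ij}^{kl}\,a_la_k^*,\qquad T_{ij}^{kl}=\overline{T_{ji}^{lk}}\in\mathbb{C}. \]
Let $\cH$ be the Hilbert space with orthonormal basis $a_1,\ldots,a_d$. The coefficients define a self-adjoint operator on $\cH\otimes\cH$,
\[ T(a_j\otimes a_k)=\sum_{i,l}T_{ij}^{kl}\,a_i\otimes a_l. \]
Write $T_k$ for $T$ acting on the factors $k$ and $k+1$ of a tensor power of $\cH$. The operator $T$ is called braided if $T_1T_2T_1=T_2T_1T_2$. The Wick versions of CCR, CAR, twisted CCR, twisted CAR and $q_{ij}$-CCR are all given by braided contractions.

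The definition of $W(T)$ prescribes no relations between the creation operators, so they generate the tensor algebra $\cT=\bigoplus_{n\ge0}\cH^{\otimes n}$. Relations which can be added consistently are described by Wick ideals, that is, by two-sided ideals $J\subset\cT$ with $\cT^*J\subset J\cT^*$. Such an ideal is called homogeneous of degree $n$ if it is generated by a subspace of $\cH^{\otimes n}$.

We recall what is known about these ideals when $T$ is braided.

For every $n\ge2$ there is a largest homogeneous Wick ideal $\cI_n$ of degree $n$, see \cite{JSW}, \cite{Pro}. It is generated by the kernel of
\[ R_n=1+T_1+T_1T_2+\ldots+T_1T_2\cdots T_{n-1}:\ \cH^{\otimes n}\to\cH^{\otimes n}. \]
For $\|T\|\le1$, M. Bo\.zejko and R. Speicher \cite{BS} proved that the Fock form on $\cT$ is positive semidefinite. P. E. T. J{\o}rgensen, D. Proskurin and Yu. Samo\u{\i}lenko \cite{JPS} identified its null space with $\cI_2$.

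The ideals of higher degree were studied by V. Ostrovskyi, D. Proskurin, Yu. Savchuk and L. Turowska in \cite{OPST}. They showed that the subspaces
\begin{equation}\label{eq:K}
\cK_2=\ker R_2,\qquad \cK_{n+1}=(1-T_1T_2\cdots T_n)(\cK_n\otimes\cH)
\end{equation}
generate Wick ideals. They also proved that $\cK_n=\ker R_n$ for all $n$ provided none of the operators $T_1T_2\cdots T_m$ and $T_1^2T_2\cdots T_m$, $m\ge2$, has eigenvalue $1$. In general $\cK_n$ is smaller than $\ker R_n$, and they conjectured that the correct recursion is
\begin{equation}\label{eq:conj}
\ker R_{n+1}=(1-T_1T_2\cdots T_n)(\ker R_n\otimes\cH)+\ker R_{n-1}\otimes\ker R_2,\qquad n\ge2.
\end{equation}
(In the preprint of \cite{OPST} the last summand is printed with $R_{n-2}$; comparison of degrees shows that $R_{n-1}$ is meant.) The same paper examines representations of the Wick CCR which annihilate certain Wick ideals of degree greater than two.

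The spaces $\ker R_n$ also occur in noncommutative differential calculus, where their elements are called constants. When $T$ is the flip, the description of constants by commutators is classical, see \cite{Fal}, and diagonal braidings were studied in \cite{FG}. For general Yang--Baxter operators V. K. Kharchenko \cite{Kha} proved that the constants form a free algebra invariant under the adjoint action, that differential left ideals are generated by constants, and that a Taylor formula holds. We use these ideas, and we include short proofs of the statements we need.

Our purpose is to settle the conjecture \eqref{eq:conj}. Throughout the paper $T$ is self-adjoint and braided. It need not be invertible, and no bound on its norm is assumed unless one is stated.

Section 2 contains the commutation rules used later. In Section 3 we recall the algebra of constants and prove Kharchenko's Taylor decomposition in our notation.

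In Section 4 we describe all Wick ideals in terms of the algebra of constants. We then compute the constants lying in the ideal generated by a given invariant subspace, which is the main step of the argument.

In Section 5 we show that \eqref{eq:conj} holds exactly when the null space of the Fock form equals $\cI_2$. This proves the conjecture for every braided contraction. We also give examples with $\|T\|$ arbitrarily close to $1$ for which it fails.

In Section 6 we find free generators for the constants inside the spaces $\cK_n$ and compute $\dim\ker R_n$.

In Section 7 we turn to representations, bounded or not. For a braided contraction, annihilating $\cI_n$ turns out to be equivalent to annihilating $\cI_2$ when $n$ is even, and to annihilating $\cI_3$ when $n$ is odd.

\section{Twisted derivations and the Fock form}

We write the product in $\cT$ either as $x\otimes y$ or as $xy$. The product of two subspaces means the span of the products of their elements, and $\langle M\rangle$ is the two-sided ideal of $\cT$ generated by $M$.

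Define linear maps $\partial_i,\sigma_{ij}:\cT\to\cT$ by $\partial_i(1)=0$, $\sigma_{ij}(1)=\delta_{ij}1$ and
\[ R_nx=\sum_i a_i\otimes\partial_i(x),\qquad T_1\cdots T_n(x\otimes a_j)=\sum_i a_i\otimes\sigma_{ij}(x) \]
for $x\in\cH^{\otimes n}$, $n\ge1$. Here $R_1=1$, and we also put $R_0=0$. The identities
\begin{gather*}
T_1\cdots T_{m+n}=(T_1\cdots T_m)(T_{m+1}\cdots T_{m+n}),\\
R_{m+n}=R_m\otimes1+T_1\cdots T_m(1\otimes R_n)
\end{gather*}
say that for all $x,y\in\cT$
\begin{equation}\label{eq:leibniz}
\sigma_{ij}(xy)=\sum_k\sigma_{ik}(x)\sigma_{kj}(y),\qquad
\partial_i(xy)=\partial_i(x)y+\sum_k\sigma_{ik}(x)\partial_k(y).
\end{equation}
By induction on the degree, the defining relations of $W(T)$ give
\begin{equation}\label{eq:wick}
a_i^*x=\partial_i(x)+\sum_j\sigma_{ij}(x)a_j^*,\qquad x\in\cT.
\end{equation}
The multiplication map $\cT\otimes\cT^*\to W(T)$ is bijective, see \cite{JSW}. Hence a two-sided ideal of $\cT$ is a Wick ideal if and only if it is invariant under all $\partial_i$ and $\sigma_{ij}$.

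\begin{definition}
A subspace of $\cT$ is called stable if it is invariant under all $\sigma_{ij}$.
\end{definition}

Sums of stable subspaces are stable, and by \eqref{eq:leibniz} so are their products. The braid relation supplies further examples.

\begin{lemma}\label{lem:commute}
On $\cH^{\otimes n}$ the maps $\sigma_{ij}$ commute with $T_1,\ldots,T_{n-1}$.
\end{lemma}
\begin{proof}
For $1\le k\le n-1$ the braid relation gives $(T_1\cdots T_n)T_k=T_{k+1}(T_1\cdots T_n)$. Apply both sides to $x\otimes a_j$ and compare the coefficients of $a_i$ in the first factor.
\end{proof}

The Fock form is given on $\cH^{\otimes n}$ by $\langle P_nx,y\rangle$, where
\[ P_0=1,\qquad P_n=(1\otimes P_{n-1})R_n, \]
and different tensor powers are orthogonal. Its null space is $\cN=\bigoplus_n\ker P_n$. We will use the following theorem of J{\o}rgensen, Proskurin and Samo\u{\i}lenko.

\begin{proposition}[\cite{JPS}]\label{prop:JPS}
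If $T$ is self-adjoint and braided and $\|T\|\le1$, then
\[ \ker P_n=\sum_{k=1}^{n-1}\ker(1+T_k),\qquad n\ge2. \]
In other words, $\cN=\cI_2$.
\end{proposition}

We collect the derivatives of order $m$ in a single map $Q_m:\cT\to\cH^{\otimes m}\otimes\cT$,
\[ Q_mx=\sum_{i_1,\ldots,i_m}(a_{i_1}\otimes\ldots\otimes a_{i_m})\otimes\partial_{i_m}\cdots\partial_{i_1}(x),\qquad Q_0x=1\otimes x. \]
It vanishes on $\cH^{\otimes n}$ for $n<m$. For $n\ge m\ge1$ its restriction to $\cH^{\otimes n}$ is
\begin{equation}\label{eq:Q}
(1^{\otimes(m-1)}\otimes R_{n-m+1})\cdots(1\otimes R_{n-1})R_n,
\end{equation}
which equals $P_m$ when $n=m$. Put $\cB_m=P_m(\cH^{\otimes m})$ and $\cB=\bigoplus_m\cB_m$.

\begin{lemma}\label{lem:range}
One has $\cH^{\otimes m}=\cB_m\oplus\ker P_m$ and $Q_m(\cT)\subset\cB_m\otimes\cT$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial, so let $n\ge m\ge1$. Let $s_1,\ldots,s_{n-1}$ be the Coxeter generators of the symmetric group $S_n$. For a reduced expression $w=s_{k_1}\cdots s_{k_r}$ put $T_w=T_{k_1}\cdots T_{k_r}$. Since $T$ is braided, this depends only on $w$.

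For standard parabolic subgroups $A\subset B$ of $S_n$, let $[A,B]$ denote the sum of $T_w$ over the shortest representatives $w$ of the cosets $Aw\subset B$. Lengths add in the parabolic decomposition (see \cite[Section 1.10]{Hum}), so
\[ [A,C]=[A,B]\,[B,C]\qquad\text{whenever } A\subset B\subset C. \]

Let $A_m$ be the subgroup generated by $s_{m+1},\ldots,s_{n-1}$. The shortest representatives for $A_1\subset S_n$ are $s_1s_2\cdots s_k$, $0\le k\le n-1$, so $[A_1,S_n]=R_n$. In the same way $[A_{l+1},A_l]=1^{\otimes l}\otimes R_{n-l}$, and the operator \eqref{eq:Q} equals $[A_m,S_n]$.

For $n=m$ we get $P_m=\sum_{w\in S_m}T_w$. This operator is self-adjoint because $T_w^*=T_{w^{-1}}$, which proves the first claim. For the second, insert the intermediate subgroup $S_m\times A_m$:
\[ [A_m,S_n]=[A_m,S_m\times A_m]\,[S_m\times A_m,S_n]=(P_m\otimes1)\,[S_m\times A_m,S_n]. \qedhere \]
\end{proof}

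\section{The algebra of constants}

It is convenient to treat the kernels of all the operators $R_n$ together. Put
\[ \cC_n=\ker R_n,\qquad \cC=\bigoplus_{n\ge0}\cC_n=\bigcap_i\ker\partial_i,\qquad \cC^+=\bigoplus_{n\ge1}\cC_n. \]
Thus $\cC_0=\mathbb{C}1$, $\cC_1=0$ and $\cI_n=\langle\cC_n\rangle$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:linear}
\partial_i(xc)=\partial_i(x)c,\qquad x\in\cT,\ c\in\cC.
\end{equation}
In particular, $\cC$ is a subalgebra of $\cT$. It is stable by Lemma \ref{lem:commute}.

The operator in \eqref{eq:K} and \eqref{eq:conj} is a twisted commutator with the generators. Define
\begin{equation}\label{eq:D}
D_j(x)=xa_j-\sum_i a_i\sigma_{ij}(x),\qquad x\in\cT,
\end{equation}
and write $D(M)=\sum_jD_j(M)$ for a subspace $M\subset\cT$. If $M\subset\cH^{\otimes n}$, then
\begin{equation}\label{eq:DM}
D(M)=(1-T_1\cdots T_n)(M\otimes\cH).
\end{equation}

The first statement of the next lemma appears in \cite{Kha} and \cite{OPST}.

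\begin{lemma}\label{lem:D}
The maps $D_j$ have the following properties.
\begin{enumerate}
\item $D(\cC)\subset\cC$.
\item If $M$ is a graded stable subspace, then so is $D(M)$.
\item $D_j(xy)=xD_j(y)+\sum_kD_k(x)\sigma_{kj}(y)$ for all $x,y\in\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $c\in\cC$. By \eqref{eq:leibniz} we have $\partial_l(ca_j)=\sigma_{lj}(c)$. Since $\sigma_{ij}(c)\in\cC$, formula \eqref{eq:linear} gives $\partial_l\big(\sum_ia_i\sigma_{ij}(c)\big)=\sigma_{lj}(c)$. Hence $\partial_lD_j(c)=0$.

2) We may assume that $M\subset\cH^{\otimes n}$. The subspace $M\otimes\cH$ is stable as a product of stable subspaces. By Lemma \ref{lem:commute} the maps $\sigma_{ij}$ commute with $1-T_1\cdots T_n$ on $\cH^{\otimes(n+1)}$, and the claim follows from \eqref{eq:DM}.

3) Adding and subtracting $\sum_kxa_k\sigma_{kj}(y)$, we obtain
\begin{align*}
D_j(xy)&=xya_j-\sum_{i,k}a_i\sigma_{ik}(x)\sigma_{kj}(y)\\
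&=x\Big(ya_j-\sum_ka_k\sigma_{kj}(y)\Big)+\sum_k\Big(xa_k-\sum_ia_i\sigma_{ik}(x)\Big)\sigma_{kj}(y). \qedhere
\end{align*}
\end{proof}

The following proposition is a form of the Taylor decomposition of \cite{Kha}.

\begin{proposition}\label{prop:taylor}
Let $J$ be a left ideal of $\cT$ invariant under all $\partial_i$. Then the multiplication map
\[ \cB\otimes(J\cap\cC)\to J \]
is bijective. In particular, $\cB\otimes\cC\to\cT$ is bijective.
\end{proposition}
\begin{proof}
For $b\in\cH^{\otimes l}$ and $c\in\cC$, formula \eqref{eq:linear} gives
\begin{equation}\label{eq:top}
Q_m(bc)=\begin{cases}0,& l<m,\\ P_mb\otimes c,& l=m.\end{cases}
\end{equation}
By Lemma \ref{lem:range}, $P_m$ maps $\cB_m$ bijectively onto itself.

Suppose that $z=z_0+\ldots+z_m$, with $z_l\in\cB_l\otimes(J\cap\cC)$, is sent to zero by multiplication. Applying $Q_m$ we get $(P_m\otimes1)z_m=0$, so $z_m=0$. Repeating the argument gives $z=0$.

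For surjectivity we show by induction on $m$ that every $x\in J$ with $Q_mx=0$ belongs to $\cB(J\cap\cC)$. This suffices, since $Q_mx=0$ for large $m$. For $m=0$ we have $x=0$.

Let $x\in J$ and $Q_{m+1}x=0$. Then all derivatives of $x$ of order $m$ lie in $J\cap\cC$. Together with Lemma \ref{lem:range} this gives
\[ Q_mx\in\big(\cH^{\otimes m}\otimes(J\cap\cC)\big)\cap(\cB_m\otimes\cT)=\cB_m\otimes(J\cap\cC). \]
So we can write $Q_mx=\sum_rP_mb_r\otimes c_r$ with $b_r\in\cB_m$ and $c_r\in J\cap\cC$. The element $x-\sum_rb_rc_r$ lies in $J$ and is annihilated by $Q_m$ because of \eqref{eq:top}. The induction hypothesis applies to it.
\end{proof}

\begin{corollary}\label{cor:null}
$\cN=\cB\cC^+=\cT\cC^+$.
\end{corollary}
\begin{proof}
If $b\in\cH^{\otimes l}$ and $c\in\cC_k$ with $k\ge1$, then $P_{l+k}(bc)=Q_{l+k}(bc)=0$ by \eqref{eq:top}. Thus $\cB\cC^+\subset\cT\cC^+\subset\cN$. By Proposition \ref{prop:taylor} and Lemma \ref{lem:range}, both $\cB\cC^+$ and $\cN$ are complements of $\cB$ in $\cT$, so they coincide.
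\end{proof}

\section{Wick ideals and their constants}

In this section we show that a Wick ideal is determined by the constants it contains, and we compute these constants from generators of the ideal.

\begin{definition}
A left ideal $L$ of the algebra $\cC$ is called admissible if it is stable and $D(L)\subset L$.
\end{definition}

\begin{theorem}\label{thm:corr}
The map $J\mapsto J\cap\cC$ is a bijection from the set of Wick ideals onto the set of admissible left ideals of $\cC$. Its inverse is $L\mapsto\cT L$.
\end{theorem}
\begin{proof}
Let $J$ be a Wick ideal. It is stable, and $D(J)\subset J$ by \eqref{eq:D}. The algebra $\cC$ has the same two properties, so $J\cap\cC$ is admissible. Proposition \ref{prop:taylor} gives $J=\cT(J\cap\cC)$.

Conversely, let $L$ be admissible. For $y\in L$ we have
\begin{equation}\label{eq:right}
ya_j=D_j(y)+\sum_ia_i\sigma_{ij}(y)\in\cT L,
\end{equation}
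so $\cT L$ is a two-sided ideal. It is stable as a product of stable subspaces, and it is invariant under $\partial_i$ by \eqref{eq:linear}. Hence it is a Wick ideal.

Finally, $\cT L=\cB\cC L=\cB L$. Under the bijection $\cB\otimes\cC\to\cT$ the subspaces $\cT L$ and $\cC$ correspond to $\cB\otimes L$ and $1\otimes\cC$. Therefore $\cT L\cap\cC=L$.
\end{proof}

To generate an admissible left ideal one would expect to alternate multiplications by $\cC$ with the maps $D_j$. The next proposition shows that all the multiplications can be performed first.

\begin{proposition}\label{prop:generated}
Let $M\subset\cC$ be a graded stable subspace. Then $\langle M\rangle$ is a Wick ideal and
\[ \langle M\rangle\cap\cC=\sum_{r\ge0}D^r(\cC M). \]
Consequently,
\begin{equation}\label{eq:fixed}
\langle M\rangle\cap\cC=D\big(\langle M\rangle\cap\cC\big)+\cC M.
\end{equation}
\end{proposition}
\begin{proof}
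Put $L_0=\cC M$ and $L_{r+1}=L_r+D(L_r)$. By Lemma \ref{lem:D} and induction, each $L_r$ is a graded stable subspace of $\cC$. Stability and \eqref{eq:D} give $D(L_r)\subset\langle L_r\rangle$, so each $L_r$ is contained in $\langle M\rangle$.

We claim that each $L_r$ is a left ideal of $\cC$. This is clear for $r=0$. Suppose it holds for $r$, and take $c\in\cC$ and $y\in L_r$. By Lemma \ref{lem:D},
\[ cD_j(y)=D_j(cy)-\sum_kD_k(c)\sigma_{kj}(y). \]
The first term lies in $D(L_r)$ because $cy\in L_r$. The sum lies in $L_r$ because $D_k(c)\in\cC$ and $\sigma_{kj}(y)\in L_r$. Hence $\cC L_{r+1}\subset L_{r+1}$, and the claim is proved.

It follows that $L=\bigcup_rL_r=\sum_rD^r(\cC M)$ is admissible. By Theorem \ref{thm:corr}, $\cT L$ is a Wick ideal and $\cT L\cap\cC=L$. Since $M\subset L\subset\langle M\rangle$, this ideal equals $\langle M\rangle$. Formula \eqref{eq:fixed} is the equality $L=D(L)+\cC M$.
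\end{proof}

\section{Proof of the recursion}

We first find the recursion for an arbitrary braided $T$. It has one additional summand for each degree in which the null space of the Fock form needs generators.

\begin{theorem}\label{thm:criterion}
Let $S\subset\{2,3,\ldots\}$. The following conditions are equivalent.
\begin{enumerate}
\item $\cN=\sum_{l\in S}\cI_l$.
\item For every $n\ge1$,
\[ \ker R_{n+1}=(1-T_1\cdots T_n)(\ker R_n\otimes\cH)+\sum_{l\in S,\ l\le n+1}\ker R_{n+1-l}\otimes\ker R_l. \]
\end{enumerate}
In particular, \eqref{eq:conj} holds for all $n\ge2$ if and only if $\cN=\cI_2$.
\end{theorem}
\begin{proof}
The subspace $M=\bigoplus_{l\in S}\cC_l$ is graded and stable, and $\langle M\rangle=\sum_{l\in S}\cI_l$. In view of \eqref{eq:DM}, the second condition is the equality
\begin{equation}\label{eq:all}
\cC^+=D(\cC^+)+\cC M
\end{equation}
written degree by degree.

Suppose that $\cN=\langle M\rangle$. By Corollary \ref{cor:null} we have $\langle M\rangle\cap\cC=\cC^+$, and \eqref{eq:fixed} becomes \eqref{eq:all}.

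Conversely, assume \eqref{eq:all}. The Wick ideal $\langle M\rangle$ is invariant under the maps $D_j$ and contains $\cC M$. Starting from $\cC_1=0$, we get $\cC_n\subset\langle M\rangle$ for all $n\ge1$ by induction. So $\langle M\rangle\cap\cC=\cC^+$, and Theorem \ref{thm:corr} and Corollary \ref{cor:null} give $\langle M\rangle=\cT\cC^+=\cN$.

For $S=\{2\}$ the second condition is trivially true at $n=1$ and coincides with \eqref{eq:conj} for $n\ge2$.
\end{proof}

Theorem \ref{thm:criterion} and Proposition \ref{prop:JPS} together prove the conjecture for contractions.

\begin{theorem}\label{thm:main}
Let $T$ be self-adjoint and braided with $\|T\|\le1$. Then for every $n\ge2$
\[ \ker R_{n+1}=(1-T_1T_2\cdots T_n)(\ker R_n\otimes\cH)+\ker R_{n-1}\otimes\ker R_2. \]
\end{theorem}

The constant $1$ cannot be increased. The obstruction is the quantum Serre element, which is known to lie in the null space of the corresponding form, compare \cite[Section 1.4]{Lus}.

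\begin{proposition}\label{prop:sharp}
For every $\rho>1$ there is a self-adjoint braided $T$ with $d=2$, $\|T\|=\rho$ and $\ker R_2\ne0$ for which \eqref{eq:conj} fails at $n=2$.
\end{proposition}
\begin{proof}
Put $q=\rho^{-1}$ and consider the relations $a_i^*a_j=\delta_{ij}1+q_{ij}a_ja_i^*$ with
\[ q_{11}=q^2,\qquad q_{12}=q_{21}=q^{-1},\qquad q_{22}=-1. \]
The operator $T(a_j\otimes a_i)=q_{ij}a_i\otimes a_j$ is self-adjoint and braided, with eigenvalues $q^2$, $\pm q^{-1}$ and $-1$. Hence $\|T\|=\rho$ and $\ker R_2=\mathbb{C}a_2^2$. Let
\[ x=a_1^2a_2-(q+q^{-1})a_1a_2a_1+a_2a_1^2. \]
Using $\partial_i(a_jy)=\delta_{ij}y+q_{ij}a_j\partial_i(y)$, we find
\begin{align*}
\partial_1(x)&=(1+q^2)a_1a_2-(q+q^{-1})(a_2a_1+qa_1a_2)+q^{-1}(1+q^2)a_2a_1=0,\\
\partial_2(x)&=\big(q^{-2}-(q+q^{-1})q^{-1}+1\big)a_1^2=0.
\end{align*}
Thus $x\in\ker R_3$. The right-hand side of \eqref{eq:conj} for $n=2$ lies in $\langle a_2^2\rangle$, and $x$ does not.
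\end{proof}

\section{Generators and dimensions}

We now solve the recursion. The spaces $\cK_n=D^{n-2}(\cC_2)$ from \eqref{eq:K} need not exhaust the constants, but their products do. That $\cC$ is a free algebra was proved in \cite{Kha}; the next theorem locates its generators.

\begin{theorem}\label{thm:free}
Suppose that $\cN=\cI_2$, as is the case for $\|T\|\le1$. Then there are subspaces $G_n\subset\cK_n$, $n\ge2$, such that $\cC$ is the tensor algebra of $G=\bigoplus_nG_n$. In particular, for $n\ge2$
\begin{equation}\label{eq:products}
\ker R_n=\sum_{r\ge1}\ \sum_{\substack{n_1+\ldots+n_r=n\\ n_1,\ldots,n_r\ge2}}\cK_{n_1}\otimes\ldots\otimes\cK_{n_r}.
\end{equation}
\end{theorem}
\begin{proof}
The subspace $\cK=\bigoplus_{n\ge2}\cK_n$ of $\cC^+$ is stable and invariant under the maps $D_j$. The identity in \eqref{eq:right} shows that $\cT\cK$ is a two-sided ideal. It contains $\cC_2$ and is contained in $\cN=\cI_2$, so $\cN=\cT\cK=\cK+\cH\cN$.

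Choose $G_n\subset\cK_n$ so that
\[ \ker P_n=G_n\oplus(\cH\otimes\ker P_{n-1}),\qquad n\ge2. \]
Since $\ker P_1=0$, iterating this decomposition shows that the multiplication map $\cT\otimes G\to\cN$ is bijective. By Proposition \ref{prop:taylor}, the composition
\[ \cB\otimes\cC\otimes G\to\cB\otimes\cC^+\to\cN \]
of multiplication maps is then bijective. The second arrow is bijective by Proposition \ref{prop:taylor} and Corollary \ref{cor:null}. Hence $\cC\otimes G\to\cC^+$ is bijective, and induction on the degree gives $\cC=\bigoplus_{r\ge0}G^{\otimes r}$.

Formula \eqref{eq:products} follows because $G_n\subset\cK_n\subset\cC_n$ and $\cC$ is an algebra.
\end{proof}

\begin{corollary}\label{cor:inclusion}
If $\|T\|\le1$, then $\cI_n\subset\cI_2$ for all $n\ge2$, and $\cI_n\subset\cI_3$ for all odd $n\ge3$.
\end{corollary}
\begin{proof}
The spaces $\cK_m$ are stable, so $\cK_{m+1}\subset\langle\cK_m\rangle$ by \eqref{eq:D}. Hence $\cK_m\subset\cI_2$ for $m\ge2$ and $\cK_m\subset\cI_3$ for $m\ge3$. If $n$ is odd, every summand in \eqref{eq:products} has a factor of degree at least $3$.
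\end{proof}

\begin{corollary}\label{cor:dim}
Let $\|T\|\le1$, and let $h(t)$ be the Hilbert series of the quadratic algebra $\cT/\langle\ker(1+T)\rangle$. Then
\[ \sum_{n\ge0}(\dim\ker R_n)\,t^n=\frac{1}{(1-dt)h(t)},\qquad \sum_{n\ge2}(\dim G_n)\,t^n=1-(1-dt)h(t). \]
\end{corollary}
\begin{proof}
By Lemma \ref{lem:range} and Proposition \ref{prop:JPS}, $h(t)$ is the Hilbert series of $\cB$. The first formula follows from $\cB\otimes\cC\simeq\cT$, and the second from Theorem \ref{thm:free}.
\end{proof}

For example, for the Wick CCR the operator $T$ is the flip and $h(t)=(1-t)^{-d}$. Thus $\dim\ker R_n=d^{\,n-d}(d-1)^d$ for $n\ge d$.

\section{Representations annihilating a homogeneous Wick ideal}

In this section we compare the conditions which the ideals $\cI_n$ impose on representations. By a $*$-representation of $W(T)$ we mean a homomorphism $\pi$ into the linear operators on an inner product space such that $\langle\pi(y)\xi,\eta\rangle=\langle\xi,\pi(y^*)\eta\rangle$ for all $y$, $\xi$, $\eta$. The operators may be unbounded. We use only that each of the equalities $\pi(y^*y)=0$ and $\pi(y^*)=0$ implies $\pi(y)=0$.

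\begin{lemma}\label{lem:cancel}
Let $M\subset\cC$ be a stable subspace and $\pi$ a $*$-representation of $W(T)$. If $x\in\langle M\rangle$ and $\pi(xM)=0$, then $\pi(x)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:wick} we have $\cT^*M\subset M\cT^*$. Take $c\in M$ and $u\in\cT$, and put $y=cux^*$. Then
\[ y^*y=x\,(u^*c^*c)\,ux^*\in xM\,W(T), \]
so $\pi(y^*y)=0$ and $\pi(cux^*)=0$. Since $x$ is a sum of elements $vcu$ with $u,v\in\cT$ and $c\in M$, we get $\pi(xx^*)=0$. Hence $\pi(x)=0$.
\end{proof}

\begin{theorem}\label{thm:parity}
Let $T$ be self-adjoint and braided with $\|T\|\le1$, let $\pi$ be a $*$-representation of $W(T)$, and let $n\ge2$.
\begin{enumerate}
\item If $n$ is even, then $\pi(\cI_n)=0$ if and only if $\pi(\cI_2)=0$.
\item If $n$ is odd, then $\pi(\cI_n)=0$ if and only if $\pi(\cI_3)=0$. The latter means that
\[ \pi(c)\pi(a_j)=\sum_i\pi(a_i)\pi(\sigma_{ij}(c)),\qquad c\in\ker(1+T),\ j=1,\ldots,d. \]
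\end{enumerate}
\end{theorem}
\begin{proof}
In both cases the ``if'' part is Corollary \ref{cor:inclusion}.

Suppose that $\pi(\cI_{m+2})=0$ for some $m\ge2$, and let $x\in\cC_m$. Then $x\cC_2\subset\cC_{m+2}$, so $\pi(x\cC_2)=0$. Also $x\in\langle\cC_2\rangle$ by Corollary \ref{cor:inclusion}. Lemma \ref{lem:cancel} with $M=\cC_2$ gives $\pi(x)=0$, and hence $\pi(\cI_m)=0$. Descending from $n$ in steps of two, we reach $\cI_2$ or $\cI_3$.

The last assertion holds because $\cC_3=D(\cC_2)$ by Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The two classes in Theorem \ref{thm:parity} are different in general. Let $b_1,b_2$ be the usual commuting boson creation operators on the Schwartz space of $\mathbb{R}^2$, so that $[b_i^*,b_j]=\delta_{ij}1$. The operators
\[ \pi(a_1)=\sqrt2\,b_1+b_2^*,\qquad \pi(a_2)=b_2 \]
satisfy the Wick CCR, and $[\pi(a_1),\pi(a_2)]=1$. Here $\ker(1+T)$ is spanned by $[a_1,a_2]$ and $\sigma_{ij}=\delta_{ij}\,\mathrm{id}$. So $\pi$ annihilates $\cI_n$ for every odd $n$ and for no even $n$.
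\end{remark}

\end{document}
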